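\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Maximizers of log-concave kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all real $1<p,q<\infty$, an integral operator from $L^p(\bbR)$ to $L^q(\bbR)$ with a log-concave kernel has at most one maximizer, up to scalars and the translations preserving the kernel, and that this maximizer is log-concave. We determine when it exists and prove that the Euler--Lagrange equation then has no other nonnegative solution. For integrable kernels, the nonlinear power iteration consequently converges globally. The proof slides the chords of the product of two solutions towards the diagonal. It also applies to multilinear forms and to rank-one Brascamp--Lieb inequalities with log-concave weights.
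\end{abstract}

\maketitle

\section{Introduction}

Let $1<p,q<\infty$, and write $p'=p/(p-1)$. A function $K:\bbR^m\to[0,\infty)$ is log-concave if
\[
K((1-t)z+tz')\geq K(z)^{1-t}K(z')^t,\quad \forall z,z'\in\bbR^m,\ 0<t<1.
\]
All kernels in this paper are positive on a set of positive measure. For $m=2$, we put
\[
\cK f(y)=\int_{\bbR}K(x,y)f(x)\,dx,\qquad \cK^*g(x)=\int_{\bbR}K(x,y)g(y)\,dy.
\]
Suppose $\cK:L^p(\bbR)\to L^q(\bbR)$ is bounded. A maximizer is a function $f\neq0$ with $\|\cK f\|_q=\|\cK\|\,\|f\|_p$. A nonnegative maximizer of unit norm solves
\begin{equation}\label{EL}
\cK^*\big((\cK f)^{q-1}\big)=\lambda^q f^{p-1},\qquad f\geq0,\quad \|f\|_p=1,\quad\lambda>0.
\end{equation}
The solutions of \eqref{EL} are the fixed points of the power map
\[
\cP f=\frac{h}{\|h\|_p},\qquad h=\Big(\cK^*\big((\cK f)^{q-1}\big)\Big)^{\frac1{p-1}}.
\]

The model result on maximizers is due to Lieb \cite{Lie90}, who proved it in every dimension and treated complex and degenerate Gaussian kernels as well.

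\begin{thm}[Gaussian kernels]
If $K=e^{-Q}$ for a positive definite quadratic form $Q$, then $\cK$ has exactly one maximizer up to scalars, and it is a Gaussian function.
\end{thm}

By Pr\'ekopa's theorem \cite{Pre73}, marginals of log-concave functions are log-concave. Hence $\cP$ preserves log-concavity when $K$ is log-concave, just as it preserves Gaussians when $K$ is Gaussian. This leads to the question whether log-concave kernels have only log-concave maximizers, and whether these are unique.

For $q\leq p$, the question belongs to nonlinear Perron--Frobenius theory. In that range, Boyd \cite{Boy69,Boy74} obtained uniqueness for compact operators with positive kernels, and convergence of the iterates of $\cP$ for positive matrices. Gautier, Hein and Tudisco \cite{GHT21} extended the convergence to those $p<q$ for which the Birkhoff contraction ratio of the matrix compensates for the factor $(q-1)/(p-1)$. Without such a condition, uniqueness fails: for every $p<q$, the indicator function of $[0,1]^2\cup[2,3]^2$ has two nonnegative normalized maximizers, and \eqref{EL} has a third solution.

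For convolution operators, the existence of maximizers was proved by Pearson \cite{Pea99} for a class of radial kernels, and by Kalachev and Sadov \cite{KS19} in general. The latter authors used the iteration of $\cP$ to compute numerically the best constant in Hardy's inequality for the Laplace transform \cite{Har33}, and left the uniqueness of the maximizer open. Equations of the same type describe solitary waves in lattices; see \cite{EP05,HM20}.

We answer the question for all log-concave kernels on $\bbR^2$ and all real exponents. No smoothness, symmetry or strict log-concavity is assumed.

\begin{thm}\label{main}
Let $1<p,q<\infty$, and let $K$ be a log-concave kernel on $\bbR^2$ such that $\cK:L^p(\bbR)\to L^q(\bbR)$ is bounded. Then $\cK$ has a maximizer if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $K$ is integrable;
\item[(ii)] $p<q$ and $K(x,y)=k(y-\gamma x)$ a.e., where $\gamma\neq0$ and $k$ is integrable.
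\end{enumerate}
The solution of \eqref{EL} is unique in case {\rm(i)}, and unique up to translation in case {\rm(ii)}. It is log-concave, and the maximizers are exactly the nonzero multiples of the solutions.
\end{thm}

\begin{thm}\label{iteration}
Let $1<p,q<\infty$, and let $K$ be an integrable log-concave kernel on $\bbR^2$. If $0\leq f\in L^p(\bbR)$ and $\cK f\neq0$, then $\cP^if$ converges in $L^p(\bbR)$ to the nonnegative normalized maximizer.
\end{thm}

Case (i) includes the indicator functions of planar convex bodies, the Riemann--Liouville kernels $(y-x)_+^{\alpha-1}$ on $[0,1]^2$ for $\alpha\geq1$, and their products with log-concave weights. In logarithmic coordinates, the Laplace transform has the log-concave kernel $\exp(x/p'+y/q-e^{x+y})$. It falls under (ii) when $q=p'>2$, and its truncations to bounded rectangles fall under (i).

There is also a multilinear version. For $m\geq2$, a kernel $K$ on $\bbR^m$ and a tuple $f=(f_1,\ldots,f_m)$ of nonnegative functions on $\bbR$, set
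\[
\Lambda(f)=\int_{\bbR^m}K(z)\prod_{j}f_j(z_j)\,dz,\qquad
T_jf(x)=\int_{\{z_j=x\}}K(z)\prod_{i\neq j}f_i(z_i)\,dz_i .
\]
Given $1<p_j<\infty$, we call $f$ a \emph{solution} if, for some $\lambda>0$,
\begin{equation}\label{system}
T_jf=\lambda f_j^{p_j-1}\ \text{ a.e.},\qquad \|f_j\|_{p_j}=1,\qquad j=1,\ldots,m.
\end{equation}
We denote the $j$-th marginal of $K$ by $\kappa_j=T_j(1,\ldots,1)$.

\begin{thm}\label{multi}
Let $K$ be an integrable log-concave kernel on $\bbR^m$ such that no $\log\kappa_j$ is finite and affine on an open interval. Then \eqref{system} has exactly one solution. Its components are log-concave, and it maximizes $\Lambda$ among the tuples with $\|f_j\|_{p_j}=1$.
\end{thm}

Brascamp and Lieb \cite{BL76} showed that Gaussians determine the best constant in the next inequality when $W$ is constant. For a general log-concave weight, log-concave functions play this role.

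\begin{cor}\label{BL}
Let $W$ be log-concave on $\bbR^N$, let $b_1,\ldots,b_m\in\bbR^N\setminus\{0\}$, and let $1<p_j<\infty$. The best constant $C\in[0,\infty]$ in
\[
\int_{\bbR^N}W(\xi)\prod_jf_j(\langle b_j,\xi\rangle)\,d\xi\leq C\prod_j\|f_j\|_{p_j},\qquad f_j\geq0,
\]
does not change if the $f_j$ are required to be log-concave.
\end{cor}

The usual tools do not apply directly. When $p<q$, the map $\cP$ is in general not a contraction in Hilbert's projective metric. Pr\'ekopa's theorem gives no information on orbits that start outside the log-concave class. Rearranging $f$ is of no use, since $K$ need not have any symmetry. Finally, Lieb's argument rotates the product of two maximizers, and it relies on the rotation invariance of $K\otimes K$, which is special to Gaussians.

We also double the variables, but we use only the reflection that exchanges the two copies. The function $w\mapsto K(z+w)K(z-w)$ is even and log-concave, so its integral over a box does not decrease as the box moves towards the origin. On the other hand, for two solutions $f$ and $g$, we cut the superlevel sets of $f_j(x+w)g_j(x-w)$ into intervals in the $w$-direction. The equation shows that moving these intervals gains nothing to first order. Thus every box of positive mass formed from them is already optimally placed, and the theorems follow by analysing this equality case.

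The sliding of intervals goes back to Rogers \cite{Rog57} and Brascamp, Lieb and Luttinger \cite{BLL74}. It was used to prove symmetry of critical points by Brock \cite{Bro00}, and more recently in \cite{CHVY19,MSY25}. Our argument needs each $f_j$ to depend on one real variable, and we do not settle the question for functions of several variables.

\section{Chords of a product of solutions}

Let $\Omega$ be the interior of $\{K>0\}$, and let $J_j$ be its projection onto the $j$-th axis. After a change on a null set, $K$ vanishes outside $\Omega$. It is then lower semicontinuous on $\bbR^m$ and continuous on $\Omega$. We always choose the representative of a solution for which \eqref{system} holds at every point. For $m=2$ and $(p_1,p_2)=(p,q')$, the map $f\mapsto(f,(\cK f/\lambda)^{q-1})$ identifies \eqref{EL} with \eqref{system}.

\begin{lemma}\label{positive}
For any log-concave kernel and any solution $f$, we have $\{f_j>0\}=J_j$.
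\end{lemma}
\begin{proof}
By Fatou's lemma, $P_j=\{f_j>0\}$ is an open subset of $J_j$. The set $E=\Omega\cap\prod_jP_j$ is nonempty, because $\Lambda(f)=\lambda>0$. If $z\in E$, and $z'\in\Omega$ differs from $z$ only in the $j$-th coordinate, then $T_jf(z_j')>0$, and so $z'\in E$. Any two points of $\Omega$ can be joined by finitely many such steps. Hence $E=\Omega$.
\end{proof}

In the rest of this section and in the next one, we assume that either
\begin{enumerate}
\item[(I)] $K$ is integrable on $\bbR^m$, or
\item[(II)] $m=2$, $K(x,y)=k(y-x)$ with $k$ integrable, and $\frac1{p_1}+\frac1{p_2}>1$.
\end{enumerate}
Recall that an integrable log-concave function is bounded by $Ce^{-|z|/C}$ for some $C$. In both cases, therefore, $K$ is bounded and each $\kappa_j$ is finite, log-concave and positive on $J_j$.

\begin{lemma}\label{regular}
Let $f$ be a solution. Then $f_j(x)\leq Ce^{-|x|/C}$ for some $C$, the function $f_j$ is continuous on $J_j$, and $f_j^{p_j-1}$ has bounded variation on $\bbR$.
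\end{lemma}
\begin{proof}
In case (I), the decay follows from the H\"older inequality. In case (II), the functions $f_1,f_2$ are bounded and vanish at infinity, since $k$ lies in every Lebesgue space. Put $\sigma_j=1/(p_j-1)$, so that $\sigma_1\sigma_2>1$, and define
\[
N(x)=\sup_y e^{-\varepsilon|x-y|}f_1(y).
\]
Then $N$ vanishes at infinity and $N(y)\leq e^{\varepsilon|x-y|}N(x)$. For small $\varepsilon>0$, the two equations give $f_2\leq CN^{\sigma_2}$ and then $f_1\leq CN^{\sigma_1\sigma_2}$. Hence $f_1\leq N/2$ outside a compact set, and
\[
N(x)\leq\max\{Ce^{-\varepsilon|x|},N(x)/2\}.
\]
This proves the decay of $N$, and therefore that of $f_1$ and $f_2$.

For $x\in J_j$, the hyperplane $\{z_j=x\}$ meets $\partial\Omega$ in a set of $(m-1)$-dimensional measure zero. The continuity at $x$ thus follows by dominated convergence. Finally, $K$ is unimodal on every line, so the variation of $T_jf$ is at most $2\|K\|_\infty\prod_{i\neq j}\|f_i\|_1$.
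\end{proof}

Fix two solutions $f$ and $g$, possibly equal, with constants $\lambda$ and $\mu$. We put $\nu=2^{1-m}\lambda\mu$ and
\begin{gather*}
F_j(x,w)=f_j(x+w)g_j(x-w),\qquad U_j=F_j^{p_j-1},\\
G_z(w)=K(z+w)K(z-w).
\end{gather*}
The function $G_z$ is bounded, even and log-concave on $\bbR^m$, and it vanishes identically unless $z\in\Omega$. For $x\in J_j$, let $R_j(x)\in(0,\infty]$ be the distance from $x$ to $\partial J_j$. Then $F_j(x,\cdot)$ is positive and continuous on $(-R_j(x),R_j(x))$, and zero elsewhere.

\begin{defn}
A \emph{$j$-chord} over $x\in J_j$ at level $s>0$ is a connected component $I=(c-\rho,c+\rho)$ of $\{w:F_j(x,w)>s\}$. We call $c$ its \emph{center}. If $c\neq0$, its \emph{inner} and \emph{outer} endpoints are
\[
a=c-\rho\operatorname{sgn}c,\qquad b=c+\rho\operatorname{sgn}c.
\]
We denote by $M_j$ the measure on $j$-chords obtained by summing over the components and integrating with respect to $dx\,ds$.
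\end{defn}

The endpoints of the chord through a given $w$ are semicontinuous in $(x,s,w)$. Since summing over components is the same as integrating against $dw/|I|$, all integrands below are measurable. If $c\neq0$, then $|a|<|b|\leq R_j(x)$, and so
\begin{equation}\label{inner}
F_j(x,a)=s.
\end{equation}

Given a $j$-chord $I_j$ over $z_j$ for each $j$, we define
\[
G^j(\tau)=\int_{\{w_j=\tau\}}G_z(w)\prod_{i\neq j}\mathbf 1_{I_i}(w_i)\,dw_i .
\]
This function is log-concave, and it does not depend on the interval $I_j$. We multiply the equations for $f$ at $z_j+\tau$ and for $g$ at $z_j-\tau$, and apply the layer cake formula to each $F_i$ with $i\neq j$. This gives
\begin{equation}\label{doubled}
\int G^j(\tau)\prod_{i\neq j}dM_i=\nu\,U_j(z_j,\tau),\quad\forall\tau\in\bbR.
\end{equation}

\begin{lemma}\label{stable}
Let $I$ be the $j$-chord over $x$ at level $s$ that contains $w_0$. Suppose $s$ is not a local minimum value of $F_j(x,\cdot)$ on $(-R_j(x),R_j(x))$. Then, as $(x',s')\to(x,s)$, the endpoints of the chord over $x'$ at level $s'$ containing $w_0$ converge to those of $I$.
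\end{lemma}
\begin{proof}
By continuity, each compact subinterval of $I$ eventually lies in the perturbed chord. If an endpoint of $I$ lies in $(-R_j(x),R_j(x))$, there are points arbitrarily close to it at which $F_j(x,\cdot)<s$, and the perturbed chord eventually avoids any such point. For an endpoint equal to $\pm R_j(x)$, we use the continuity of $R_j$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
For each $j$, let $I_j$ be a $j$-chord over $z_j$, and put $B=\prod_jI_j$. If $\int_BG_z>0$, then
\[
\int_BG_z\geq\int_{B+v}G_z,\quad\forall v\in\bbR^m .
\]
\end{lemma}
\begin{proof}
Let $c=(c_1,\ldots,c_m)$ be the center of $B$, and set $\varphi(v)=\int_{B-c+v}G_z$. The function $\varphi$ is even and, by Pr\'ekopa's theorem, log-concave. It is therefore nonincreasing along rays from the origin, and it suffices to show that
\begin{equation}\label{goal}
\varphi(c)\big(\varphi(0)-\varphi(c)\big)=0.
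\end{equation}

If $c_j\neq0$, let $a_j$ and $b_j$ be the inner and outer endpoints of $I_j$, and put
\[
P_j=|c_j|\lim_{\varepsilon\downarrow0}G^j(a_j-\varepsilon c_j),\qquad
Q_j=|c_j|\lim_{\varepsilon\downarrow0}G^j(b_j-\varepsilon c_j).
\]
These limits exist because $G^j$ is log-concave. If $c_j=0$, put $P_j=Q_j=0$. We expand the indicator function of $B-\varepsilon c$ in the differences $\mathbf 1_{I_j-\varepsilon c_j}-\mathbf 1_{I_j}$. As $G_z$ is bounded, the terms with two or more differences contribute $O(\varepsilon^2)$. Hence
\begin{equation}\label{gain}
\sum_j(P_j-Q_j)=\lim_{\varepsilon\downarrow0}\frac{\varphi((1-\varepsilon)c)-\varphi(c)}{\varepsilon}\geq0 .
\end{equation}

We now integrate over all tuples of chords. Note that
\[
G^j\leq\|K\|_\infty^2\prod_{i\neq j}|I_i|,\qquad \int|I_i|\,dM_i=\tfrac12\|f_i\|_1\|g_i\|_1<\infty .
\]
Thus we may take one-sided limits in \eqref{doubled}. Let $s_j$ be the level of $I_j$. By \eqref{inner}, and since $b_j-\varepsilon c_j\in I_j$ for small $\varepsilon$, we obtain
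\begin{equation}\label{balance}
\int P_j\prod_{i\neq j}dM_i=\nu|c_j|s_j^{p_j-1}\leq\int Q_j\prod_{i\neq j}dM_i .
\end{equation}

The middle term is $M_j$-integrable. Indeed, $s_j<F_j(z_j,c_j)$, so Lemma \ref{regular} gives $|c_j|s_j\leq Ce^{-|z_j|/C}$. Moreover, a point is an endpoint of at most two chords at a given level. Using \eqref{inner} and substituting $\sigma=s_j^{p_j-1}$, we find
\[
\int|c_j|s_j^{p_j-1}\,dM_j\leq C\int_{J_j}e^{-|x|/C}\int_0^\infty\#\{w:U_j(x,w)=\sigma\}\,d\sigma\,dx .
\]
By Banach's indicatrix formula, the inner integral is at most the variation of $U_j(x,\cdot)$. This variation is bounded independently of $x$, by Lemma \ref{regular}.

Therefore, $\sum_jP_j$ has a finite integral over all tuples, which by \eqref{balance} does not exceed that of $\sum_jQ_j$. Hence equality holds in \eqref{gain} for almost every tuple. For such a tuple with $\varphi(c)>0$, the even concave function $t\mapsto\log\varphi(tc)$ has zero left derivative at $t=1$, and so it is constant on $[-1,1]$. This proves \eqref{goal} for almost every choice of base points and levels, and for all choices of components.

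It remains to pass to arbitrary tuples. The left-hand side of \eqref{goal} is continuous in $z$ and in the endpoints of the $I_j$. By Lemma \ref{stable}, it vanishes whenever no $s_j$ is a local minimum value of $F_j(z_j,\cdot)$. A function on an interval has only countably many local minimum values, and each chord at level $s$ is the increasing union of chords at levels $s'\downarrow s$. Thus \eqref{goal} holds for every tuple.
\end{proof}

We shall combine Lemma \ref{key} with the following elementary fact.

\begin{lemma}\label{flat}
Let $h$ be even and log-concave on $\bbR$, and let $d\neq0$ and $\rho>0$. If $\int_{d-\rho}^{d+\rho}h\geq\int_{-\rho}^\rho h$, then $h$ is constant on $\big(\big||d|-\rho\big|,|d|+\rho\big)$. If this constant is positive, then $h$ is constant on $(-|d|-\rho,|d|+\rho)$.
\end{lemma}
\begin{proof}
We may assume $d>0$. The hypothesis reads
\[
\int_0^d\big(h(|t-\rho|)-h(t+\rho)\big)\,dt\leq0.
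\]
Since $h$ is nonincreasing on $[0,\infty)$, the integrand vanishes a.e., and letting $t\uparrow d$ gives the first claim. The second claim follows from the concavity and evenness of $\log h$.
\end{proof}

\begin{lemma}\label{marginal}
Suppose $I=(c-\rho,c+\rho)$ is a $j$-chord over $x$ with $c\neq0$, and put $\ell=|c|+\rho$. Then $(x-\ell,x+\ell)\subset J_j$, and $\log\kappa_j$ is affine on this interval.
\end{lemma}
\begin{proof}
The inclusion holds because $\ell\leq R_j(x)$. Fix $z\in\Omega$ with $z_j=x$, and consider the even log-concave function
\[
h_z(\tau)=\int_{\{w_j=\tau\}}G_z .
\]
For $i\neq j$, the $i$-chord over $z_i$ containing $0$ increases to $(-R_i(z_i),R_i(z_i))$ as its level tends to zero. Lemma \ref{key} therefore shows that either $\int_Ih_z=0$ or $\int_Ih_z\geq\int_{I-c}h_z$. In both cases, using Lemma \ref{flat} in the second, $h_z$ is constant on $\big(\big||c|-\rho\big|,\ell\big)$. The same is then true of
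\[
\kappa_j(x+\tau)\kappa_j(x-\tau)=2^{m-1}\int h_z(\tau)\prod_{i\neq j}dz_i .
\]
This function of $\tau$ is even, log-concave and positive on $(-\ell,\ell)$, so it is constant there. Two concave functions with a constant sum are affine, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Since $K\leq Ce^{-|z|/C}$, the kernel can be approximated in the mixed Lebesgue norm with exponents $p_1',\ldots,p_m'$ by finite sums of products of functions of one variable. Hence $\Lambda$ is weakly continuous on the product of the unit balls, and it attains its maximum at a nonnegative tuple. By the equality case of the H\"older inequality, this tuple is a solution.

Now let $f$ and $g$ be any two solutions. By Lemma \ref{marginal}, every chord has center zero. Thus $F_j(x,w)$ is even in $w$ and nonincreasing in $|w|$. Evenness means that $f_j/g_j$ is constant on $J_j$, so $f_j=g_j$. The monotonicity then gives
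\[
f_j(x+w)f_j(x-w)\leq f_j(x)^2 .
\]
As $f_j$ is continuous on $J_j$, it is log-concave.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BL}]
Let $C_0$ be the best constant for log-concave functions, and let $\phi_\varepsilon$ be the centered Gaussian density of variance $\varepsilon$. The kernel
\[
K_\varepsilon(z)=\int_{\bbR^N}W(\xi)e^{-\varepsilon|\xi|^2}\prod_j\phi_\varepsilon(z_j-\langle b_j,\xi\rangle)\,d\xi
\]
is integrable and log-concave. Unless $W=0$ a.e., its marginals are positive, real analytic and integrable, so Theorem \ref{multi} applies. The associated form is
\[
\Lambda_\varepsilon(f)=\int_{\bbR^N}W(\xi)e^{-\varepsilon|\xi|^2}\prod_j(f_j*\phi_\varepsilon)(\langle b_j,\xi\rangle)\,d\xi .
\]
Its norm is attained at a log-concave tuple. Convolution with $\phi_\varepsilon$ preserves log-concavity and does not increase $L^{p_j}$-norms. Hence $\Lambda_\varepsilon(f)\leq C_0\prod_j\|f_j\|_{p_j}$ for all nonnegative $f$. We let $\varepsilon\to0$ and apply Fatou's lemma.
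\end{proof}

\section{Kernels with a log-affine marginal}

In this section, $m=2$, and we remove the assumption on the marginals. We write $\Omega_x=\{y:(x,y)\in\Omega\}$.

We need the equality case of the Pr\'ekopa--Leindler inequality, due to Dubuc \cite{Dub77}. Let $0<t<1$, and let $u_0,u_t,u_1$ be probability densities on $\bbR$ with
\[
u_t((1-t)y+ty')\geq u_0(y)^{1-t}u_1(y')^t,\quad\forall y,y'\in\bbR.
\]
Then there is $e\in\bbR$ such that $u_0(y)=u_t(y+te)=u_1(y+e)$ a.e.

Let $A\subset J_1$ be a maximal open interval on which $\log\kappa_1$ is affine. Applying Dubuc's theorem to the densities $K(x,\cdot)/\kappa_1(x)$, we find $\beta,\gamma\in\bbR$ and an integrable log-concave function $k$ such that
\[
K(x,y)=e^{\beta x}k(y-\gamma x),\quad\forall x\in A,\ y\in\bbR.
\]
By Lemma \ref{marginal}, a $1$-chord $I$ over $x$ with nonzero center satisfies $x\in A$, $x\pm I\subset A$ and $x\pm a\in A$ for some such $A$, where $a$ is its inner endpoint. For this $A$, we have $\gamma\neq0$. Otherwise $f_1$ and $g_1$ would be multiples of the same exponential on $A$, and $F_1(x,\cdot)$ would be constant on $I\cup\{a\}$, contradicting \eqref{inner}.

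When working with a fixed interval $A$, we may replace $K(x,y)$ by $K(x,\gamma y)$, which does not affect the $1$-chords. We thus assume $\gamma=1$. For $x\in A$, the section $\Omega_x$ then moves by translation with $x$, so that
\begin{equation}\label{closure}
\overline{\Omega_x}\subset J_2 .
\end{equation}
If $x\pm\tau\in A$, then
\begin{equation}\label{chi}
G_{(x,y)}(\tau,w)=\chi_{x,y}(w-\tau),\qquad \chi_{x,y}:=G_{(x,y)}(0,\cdot).
\end{equation}
For $y\in\Omega_x$, the function $\chi_{x,y}$ is even, log-concave and integrable. It is positive and continuous on $(-r,r)$ and zero elsewhere, where $r=\operatorname{dist}(y,\partial\Omega_x)\in(0,\infty]$.

We first take $f=g$. Then each $F_j(x,\cdot)$ is even, so a chord either has center zero or does not contain $0$.

\begin{lemma}\label{affine}
Let $f=g$, and let $(a,b)$ be a $1$-chord over $x\in A$ with $a\geq0$. Write $\Omega_x=(y_-,y_+)$. Then $\log f_2$ is affine on $(y_-+a,y_+-a)$.
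\end{lemma}
\begin{proof}
Fix $y\in\Omega_x$, and put
\[
h(w)=\int_a^b\chi_{x,y}(w-\tau)\,d\tau .
\]
This function is continuous, log-concave, integrable and symmetric about $c=(a+b)/2>0$. Let $Z$ be the interval $\{w<0:0<h(w)<h(c)\}$. By \eqref{chi}, $Z\subset(-R_2(y),R_2(y))$.

Suppose a $2$-chord $I_2$ over $y$ has an endpoint $w\in Z$. Its center is then nonpositive, and hence different from $c$. Since $\int_{I_2}h>0$, Lemma \ref{key} says that $I_2$ maximizes the integral of $h$ among its translates. We apply Lemma \ref{flat} to $h(c+\cdot)$. As $h$ is continuous and $h(w)>0$, we get $h(w)=h(c)$, a contradiction. Thus no $2$-chord over $y$ has an endpoint in $Z$, and $F_2(y,\cdot)$ is a positive constant on $Z$.

If $\Omega_x=\bbR$, then $Z$ contains a half-line, which contradicts the decay of $f_2$. So one of $y_\pm$ is finite. Reflecting both variables if necessary, we may assume $y_+<\infty$.

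Take $y>(y_-+y_+)/2$, so that $r=y_+-y$. For negative $w\in(a-r,b-r)$, we have $h'(w)=\chi_{x,y}(w-a)>0$, and hence $w\in Z$. In the variables $t=y-w$ and $t'=y+w$, this shows that $\log f_2(t)+\log f_2(t')$ depends only on $t+t'$ in the convex open set
\[
\{(t,t'):y_+-b<t<y_+-a,\ \ y_-+y_+-t<t'<t\}.
\]
Thus $(\log f_2)'(t)=(\log f_2)'(t')$ there, in the sense of distributions, and both sides are constant. The projection of this set onto the $t'$-axis is $(y_-+a,y_+-a)$.
\end{proof}

\begin{lemma}\label{logconcave}
Both components of every solution are log-concave.
\end{lemma}
\begin{proof}
By Pr\'ekopa's theorem, it suffices to treat $f_1$. Take $g=f$, and suppose that $F_1(x,w)>F_1(x,0)$ for some $x\in J_1$ and $w>0$. The chord through $w$ at level $F_1(x,0)$ has the form $(a,b)$ with $0\leq a<w$. Hence $x\pm w$ lie in an interval $A$ as above, and $\log f_1$ is not concave on $A$.

Let $u=f_1^{p_1-1}$. On $A$, we have $\lambda u(x)=e^{\beta x}\int k(y)f_2(y+x)\,dy$. The distributional derivative $dk$ is a finite measure. By \eqref{closure} and Lemma \ref{regular}, $u$ is therefore continuously differentiable on $A$, with
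\[
u'(x)=\beta u(x)-\lambda^{-1}e^{\beta x}\int f_2(y+x)\,dk(y).
\]
Put $\alpha=u'/u$. Integration by parts shows that
\begin{equation}\label{slope}
\alpha(x)=\beta+\theta\quad\text{if $\log f_2$ is affine on $\Omega_x$ with slope $\theta$.}
\end{equation}

The set $\Theta$ of slopes that $\log f_2$ takes on intervals where it is affine is countable. Since $\log u$ is not concave on $A$, there are $x_1<x_2$ in $A$ with $\alpha(x_1)<\alpha(x_2)$. Choose $\eta\in(\alpha(x_1),\alpha(x_2))$ with $\eta-\beta\notin\Theta$, and let $x_0$ be the largest point of $[x_1,x_2]$ at which $\alpha=\eta$.

Then $\alpha>\alpha(x_0)$ on $(x_0,x_2]$, so $\log f_1$ is not concave on $[x_0,x_0+\varepsilon]$ for any small $\varepsilon>0$. As in the first paragraph, there is a $1$-chord $(a,b)$ over a point of this interval with $0\leq a<\varepsilon$. We apply Lemma \ref{affine} and let $\varepsilon\to0$. It follows that $\log f_2$ is affine on $\Omega_{x_0}$. Now \eqref{slope} gives $\eta-\beta\in\Theta$, a contradiction.
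\end{proof}

We return to two arbitrary solutions $f$ and $g$.

\begin{lemma}\label{unique}
In case {\rm(I)}, $f=g$. In case {\rm(II)}, $f_1$ is a translate of $g_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{logconcave}, $F_1(x,\cdot)$ is log-concave. Hence there is exactly one $1$-chord for each point of the connected open set
\[
D=\{(x,s):x\in J_1,\ 0<s<\sup F_1(x,\cdot)\}.
\]
By Lemma \ref{stable}, its endpoints and its center $c(x,s)$ are continuous on $D$. We claim that $c$ is locally constant on $\{c\neq0\}$.

Let $I$ be the chord at $(x,s)$, with $c(x,s)\neq0$ and inner endpoint $a$. For $\tau$ near $a$, formulas \eqref{doubled} and \eqref{chi} give
\[
\nu U_1(x,\tau)=\int_{\Omega_x}\int\chi_{x,y}(w-\tau)F_2(y,w)\,dw\,dy .
\]
The measure $d\chi_{x,y}$ has total variation at most $2\|K\|_\infty^2$, and $F_2(y,\cdot)\leq Ce^{-|y|/C}$. By \eqref{closure} at the points $x\pm a$, the function $F_2(y,a+\cdot)$ is continuous at each point of the support of $\chi_{x,y}$. We may therefore differentiate at $\tau=a$:
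\[
\nu\,\partial_\tau U_1(x,a)=-\int_{\Omega_x}\int F_2(y,a+w)\,d\chi_{x,y}(w)\,dy
=-\int d\chi_{x,y}(I_2-a)\,dM_2 .
\]
The left-hand side is nonzero, since $U_1(x,\cdot)$ is log-concave and $0<U_1(x,a)<\sup U_1(x,\cdot)$.

For fixed $y$, the function $\chi_{x,y}$ is discontinuous at no more than two points, and their translates by $a$ are endpoints of $2$-chords for at most two levels. Consequently, there is a $2$-chord $I_2=(a_2,b_2)$ over some $y$ such that $\chi_{x,y}$ is continuous at $a_2-a$ and $b_2-a$, and takes different values there. We fix this chord, denote its center by $c_2$, and define for $x'$ near $x$
\[
h_{x'}(\tau)=\int_{I_2}\chi_{x',y}(w-\tau)\,dw .
\]
This function is log-concave, symmetric about $c_2$, and jointly continuous in $(x',\tau)$. By the choice of $I_2$, we have $h_x'(a)\neq0$. So $h_x(a)>0$, and $h_x$ is not constant on $I$.

Both properties persist under perturbation. If $I'$ is the chord at a point $(x',s')$ close to $(x,s)$, then its center is nonzero, $x'\pm I'\subset A$, and $h_{x'}$ is positive at an endpoint of $I'$ and not constant on $I'$. Lemma \ref{key}, applied to translations in the second variable, gives
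\[
\int_{I'}h_{x'}\geq\int_{I'+v}h_{x'},\quad\forall v\in\bbR .
\]
If $c(x',s')\neq c_2$, then Lemma \ref{flat} would make $h_{x'}$ constant on $I'$. Hence $c(x',s')=c_2$, and the claim is proved.

As $D$ is connected, $c$ is constant on $D$. Thus $F_1(x,c+w)=F_1(x,c-w)$ for all $x\in J_1$ and $w\in\bbR$. If $c=0$, then $f_1=g_1$, and \eqref{system} gives $f_2=g_2$. If $c\neq0$, then Lemma \ref{marginal} shows that $J_1=\bbR$ and that $\log\kappa_1$ is affine on $\bbR$. This is impossible in case (I). In case (II), the symmetry of $F_1$ says that $f_1(t+2c)/g_1(t)$ is constant, and the normalization gives $f_1(\cdot+2c)=g_1$.
\end{proof}

\section{Maximizers and the power iteration}

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is integrable, the approximation in the proof of Theorem \ref{multi} shows that $\cK$ is compact, and so it has a maximizer. In case (ii), we may take $\gamma=1$ after a linear change of variable. The theorem of Kalachev and Sadov \cite{KS19} states that convolution with $k\in L^r$ attains its norm from $L^p$ to $L^q$ whenever $1<p,q,r<\infty$ and $\frac1p+\frac1r=1+\frac1q$. It applies here, since $k$ lies in every $L^r$.

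With $(p_1,p_2)=(p,q')$, cases (i) and (ii) become cases (I) and (II). The uniqueness and log-concavity of the solution of \eqref{EL} thus follow from Lemmas \ref{logconcave} and \ref{unique}. Since one solution is a maximizer, all of them are.

Let $f$ be any maximizer of unit norm. Then $|f|$ solves \eqref{EL}, and $|\cK f|=\cK|f|$ a.e. So $f$ has constant argument on the interval $\{x:(x,y)\in\Omega\}$ for almost every $y$. These open intervals cover $J_1$, and $\{|f|>0\}=J_1$ by Lemma \ref{positive}. Hence $f$ is a multiple of $|f|$.

It remains to show that (i) or (ii) is necessary. Let $(f_1,f_2)$ be a solution that maximizes $\Lambda$, and consider the recession cone of $-\log K$,
\[
L=\{v\in\bbR^2:K(z+tv)\geq K(z)\ \text{for all }z\in\bbR^2,\ t\geq0\}.
\]
A log-concave function is integrable exactly when this cone is $\{0\}$. For $v\in L$, we have
\[
\Lambda\big(f_1(\cdot-v_1),f_2(\cdot-v_2)\big)=\int K(z+v)f_1(z_1)f_2(z_2)\,dz\geq\Lambda(f_1,f_2).
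\]
So equality holds, and the translated pair is also a solution. Lemma \ref{positive}, applied to this pair, gives $f_1(z_1)f_2(z_2)>0$ a.e.\ on $\Omega-v$. Therefore $K(z+v)=K(z)$ a.e., and hence everywhere. It follows that $L$ is a subspace and that $K$ is invariant under $L$.

The subspace $L$ contains no coordinate axis, since otherwise $f_1$ or $f_2$ would be a positive constant. Thus either $L=\{0\}$ and $K$ is integrable, or $K(x,y)=k(y-\gamma x)$ with $\gamma\neq0$ and $k$ integrable. In the latter case, $p<q$. Indeed, for $q<p$ no nonzero convolution operator is bounded \cite{Hor60}. For $q=p$ its norm is $\|k\|_1$, and by the equality case of Minkowski's integral inequality this norm is not attained.
\end{proof}

The convergence of the iteration now follows from monotonicity, compactness and an equality case. This is the scheme used for matrices in \cite{Boy74} and for curvature image operators in \cite{HI25}.

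\begin{proof}[Proof of Theorem \ref{iteration}]
We may assume $\|f\|_p=1$. Put $g=(\cK f/\|\cK f\|_q)^{q-1}$, so that $\|g\|_{q'}=1$. Two applications of the H\"older inequality give
\begin{equation}\label{monotone}
\|\cK f\|_q=\int f\,\cK^*g\leq\|\cK^*g\|_{p'}=\int(\cP f)\,\cK^*g\leq\|\cK\cP f\|_q .
\end{equation}
The first inequality is an equality only if $\cP f=f$. By \eqref{monotone}, the numbers $\|\cK\cP^if\|_q$ increase to a limit $\lambda>0$.

The function $\cP f\in L^p$ depends continuously on $\cK f\in L^q$, as long as $\cK f$ and $\cK^*g$ stay away from zero. Along the iteration, this is ensured by \eqref{monotone}. Since $\cK$ is compact, the sequence $\cP^if$ is precompact in $L^p$. If a subsequence converges to $f_*$, then
\[
\|\cK f_*\|_q=\lambda=\|\cK\cP f_*\|_q .
\]
Hence equality holds in \eqref{monotone} for $f_*$, and $f_*$ solves \eqref{EL}. By Theorem \ref{main}, $f_*$ is the nonnegative normalized maximizer. The sequence thus has a single limit point, and so it converges.
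\end{proof}

\end{document}
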